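\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The conservative stochastic Cahn--Hilliard equation\\
in the plane and in the half-plane\\ with dynamic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global well-posedness is proved for the renormalized Cahn--Hilliard equation
driven by conservative space-time white noise (model~B) in the whole plane, and
in the half-plane with a dynamic boundary condition of Cahn--Hilliard type. The
initial datum may be a distribution and need not decay. The influence of distant
data is shown to be smaller than a stretched exponential of the distance. The
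solution is the limit of the renormalized problems with smooth noise and, in the
plane, of the periodic problems as the period tends to infinity.

\vspace{2mm}
\noindent\textbf{Key words:} stochastic Cahn--Hilliard equation, model B,
infinite volume, dynamic boundary condition, mass conservation, well-posedness.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 60H15, 60H17, 35K35, 35K61,
35D30.
\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH58} with thermal noise \cite{Coo70}, known as
model~B \cite{HH77}, is the standard continuum description of a conserved order
parameter near a phase transition. Sharp transitions and unlimited coarsening
occur only in an infinite sample, so one wants to have the dynamics in infinite
volume. The purpose of this paper is to construct it in two space dimensions.

Let $0<T<+\infty$, and let $\Omega$ be either $\R^2$ or $\R\times(0,\infty)$,
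with boundary $\Gamma$. In $\Omega\times(0,T)$ we consider
\begin{gather}
\partial_t\phi+\operatorname{div}J=0,\qquad J=-\nabla\mu+\sqrt2\,\zeta,
\label{P1}\\
\mu=-\Delta\phi+\phi^3-\infty\cdot\phi+\lambda\phi-h .\label{P2}
\end{gather}
Here $\zeta$ is an $\R^2$-valued space-time white noise and $\lambda,h\in\R$. The
field $\phi$ is only a distribution, and $-\infty\cdot\phi$ stands for the Wick
renormalization of the cube. In the half-plane, the traces $\phi_\Gamma$ and
$\mu_\Gamma$ obey on $\Gamma\times(0,T)$ the equations
\begin{gather}
\partial_t\phi_\Gamma+\partial_1J_\Gamma=J\cdot\nu,\qquad
J_\Gamma=-\partial_1\mu_\Gamma+\sqrt2\,\zeta_\Gamma,\label{P3}\\
\mu_\Gamma=\partial_\nu\phi-\partial_1^2\phi_\Gamma+\phi_\Gamma^3
+\lambda_\Gamma\phi_\Gamma-h_\Gamma,\label{P4}
\end{gather}
where $\nu$ is the outward normal and $\zeta_\Gamma$ is an independent white
noise. Without noise, these are the boundary conditions of Goldstein, Miranville
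and Schimperna \cite{GMS11}. We denote by (P) the system \eqref{P1}--\eqref{P4}
with the initial condition $\phi(0)=\phi_0$. In the plane, all boundary terms are
to be omitted.

The stochastic Cahn--Hilliard equation with function-valued solutions was studied
in bounded domains in \cite{DD96}, and on the line, for Lipschitz nonlinearities,
in \cite{Fun89}. The closest result to ours is due to R\"ockner, Yang and Zhu
\cite{RYZ21}, who proved that \eqref{P1}--\eqref{P2} is globally well posed on
the two-dimensional torus. For the nonconservative equation (model~A), Mourrat
and Weber \cite{MW17} passed from the torus \cite{DD03} to the plane. Their proof
uses weighted $L^p$ estimates for large $p$, which come from the second-order
structure and have no counterpart here. Deterministic solutions of infinite
energy were treated in cylinders by Eden, Kalantarov and Zelik \cite{EKZ10} and
in $\R^3$ by Pennant and Zelik \cite{PZ13}. These works rely on the free energy
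estimate, hence on $\nabla\mu\in L^2_\loc$, whereas in (P) the chemical potential
is not a function. As far as we know, neither existence nor uniqueness was
available for (P), in either geometry.

For the half-plane we use the setting of Colli and Fukao \cite{CF15}. They regard bulk
and boundary as a single medium with measure $dx+d\Gamma$ and use the
conservation of its total mass to invert the associated Laplacian $A$. The system
then takes the form $A^{-1}v'+Av+\beta(v)=\dots$, in which the nonlinearity
$\beta$ enters through its monotonicity. For us the total mass is meaningless and
$A^{-1}$ is not defined on functions without decay. However, the local
conservation law provides the inverse where it is needed:
\begin{equation}
v(t)-v(0)=-AM(t),\qquad M(t):=\int_0^t\mu\,ds .\label{key}
\end{equation}
The dual norm of \cite{CF15} is thus the integral of $|\nabla M|^2$, and it can
be restricted to a box. This produces a flux term without sign, as already
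observed in \cite{EKZ10}. We show that, inside a box of size $R$, the flux is
controlled by the dissipation over layers of width $R^{1-\gamma}$, for some
$\gamma>0$. Each of the $R^\gamma$ layers damps a perturbation by a fixed factor,
and this outweighs the amplification caused by the noise.

Some further ideas are borrowed. The subtraction of the Gaussian part is that of
\cite{DD03}, and the $H^{-1}$ estimate of the remainder on a torus is in
\cite{RYZ21}. The choice of a localization length depending on $T$ follows
\cite{PZ13}. The growth of the noise is also offset by spatial decay in
\cite{MW17}. The time integration in \eqref{key} and the iteration over nested
boxes (cf.\ \cite{LS83}) are classical.

In Section~2 we define the solution and state the results. Section~3 contains the
estimate for the difference of two solutions, which gives uniqueness. In
Section~4 we solve an approximate problem by subdifferential theory, derive bounds
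on large boxes, pass to the limit, and treat the noise. Three auxiliary lemmas are
proved in Section~5. The contents are as follows.
\begin{itemize}
\item[1.] Introduction
\item[2.] Main results\\
2.1. Weak formulation\\
2.2. Definition of the solution and main theorems\\
2.3. Abstract formulation
\item[3.] Continuous dependence
\item[4.] Existence\\
4.1. Approximation of the problem\\
4.2. A priori estimates\\
4.3. Passage to the limit as $j\to\infty$\\
4.4. The stochastic problem
\item[5.] Appendix
\end{itemize}

\section{Main results}

Throughout the paper we fix $\alpha\in(2,4)$ and put
\begin{equation}
\gamma:=1-\frac\alpha4,\qquad \kappa:=\frac{\min\{\alpha-2,\,4-\alpha\}}{200}.
\label{par}
\end{equation}

\subsection{Weak formulation}

Let $m:=dx+d\Gamma$. A function on $\overline\Omega$ means a pair
$z=(z,z_\Gamma)$, and spatial integrals are taken with respect to $m$. In
particular, $\lambda$ and $h$ now denote the pairs $(\lambda,\lambda_\Gamma)$ and
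$(h,h_\Gamma)$. We write $Dz$ for $\nabla z$ in $\Omega$ and for
$(\partial_1z_\Gamma,0)$ on $\Gamma$. Similarly, $D^2z$ is the Hessian in
$\Omega$ and $\partial_1^2z_\Gamma$ on $\Gamma$. As in \cite{CF15}, we set
\[
H:=L^2(m),\quad
V:=\{z\in H^1(\Omega)\times H^1(\Gamma):z_\Gamma=z_{|\Gamma}\},\quad
a(z,\tilde z):=\int Dz\cdot D\tilde z .
\]
The space $V_\loc$ is the local version of $V$, and $V_c$ consists of the
elements of $V$ with compact support. The relation
$\langle Az,\tilde z\rangle=a(z,\tilde z)$ defines $Az$ for $z\in V_\loc$. It
also defines a nonnegative self-adjoint operator in $H$, given by
$Az=(-\Delta z,\partial_\nu z-\partial_1^2z_\Gamma)$.

Let $Q_R:=\overline\Omega\cap[-R,R]^2$. We denote by $|\cdot|_p$ the norm of
$L^p(m)$ and put $\|z\|^2:=|z|_2^2+|Dz|_2^2$. An additional subscript $R$ means
that the integrals are restricted to $Q_R$. For $R\ge1$, the Ladyzhenskaya and
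H\"older inequalities give
\begin{equation}
|z|_{4,R}^2\le C|z|_{2,R}\|z\|_R,\qquad |z|_{2,R}\le CR^{1/2}|z|_{4,R},
\label{lad}
\end{equation}
with $C$ independent of $R$. We abbreviate
\[
d_R(z):=\int_{Q_R}\bigl(|Dz|^2+z^4\bigr).
\]
Fix a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on
$[1/2,\infty)$. For $r,L\ge1$ let
\[
\Phi_{r,L}(x):=\vartheta\Bigl(\frac{|x_1|-r}{L}\Bigr)
\vartheta\Bigl(\frac{|x_2|-r}{L}\Bigr).
\]
This function equals $1$ on $Q_r$ and vanishes outside $Q_{r+L/2}$. Its first and
second derivatives are bounded by $C/L$, and $\partial_2\Phi_{r,L}=0$ near
$\Gamma$.

We next describe the rough coefficients. A \emph{cell} $q$ is a dyadic square in
$\Omega$ or a dyadic interval in $\Gamma$, with side $\ell_q\le1$ and center
$x_q$. A \emph{field} $Y$ is a family of numbers $Y(q)$ such that $Y(q)$ is the
arithmetic mean of the values on the children of $q$. A locally integrable
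function is identified with the field of its averages. We put
\[
\omega_q:=\Bigl(\frac{\ell_q}{1+|x_q|}\Bigr)^{\kappa},\qquad
[Y]:=\sup_q\omega_q|Y(q)|,\qquad
\|Y\|_{\cY}:=\Bigl(\int_0^T[Y(t)]^{1/\kappa}dt\Bigr)^{\kappa}.
\]
Thus $[\,\cdot\,]$ is a weighted $C^{-\kappa}$ norm. A \emph{step function} is a
finite linear combination of indicators of sets $q\times I$, with $I\subset(0,T)$
an interval. Let $\cY$ be the closure of the step functions among time-dependent
fields. It is a separable Banach space. Lemma~A defines a pairing
$\langle Y,f\rangle$ that extends $\int Yf$ and satisfies
\begin{equation}
|\langle Y,f\rangle|\le CR^\kappa[Y]\,|f|_1^{1-2\kappa}
\bigl(|f|_1+|Df|_1\bigr)^{2\kappa}
\quad\text{if }\operatorname{supp}f\subset Q_R,\ R\ge1 .\label{pair}
\end{equation}

Let $W$ be a cylindrical Wiener process on $L^2(\Omega)^2\times L^2(\Gamma)$,
with time derivative $(\zeta,\zeta_\Gamma)$. For $\eps\in(0,1]$, let $c_\eps(x)$
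be the value at $(x,x)$ of the kernel of $e^{-2\eps A}(1+A)^{-1}$. In the plane,
$c_\eps$ is a constant which diverges logarithmically as $\eps\to0$. On $\Gamma$
it is a constant with a finite limit, because $V\subset L^\infty(\Gamma)$; there
it only shifts $\lambda_\Gamma$. The renormalized problem with smooth noise is
\begin{equation}
d\phi_\eps+A\bigl(A\phi_\eps+\phi_\eps^3-3c_\eps\phi_\eps+\lambda\phi_\eps-h\bigr)dt
=\sqrt2\,e^{-\eps A}D^*dW,\qquad\phi_\eps(0)=\phi_0 .\label{Pe}
\end{equation}
We introduce the Gaussian field and its Hermite polynomials
\begin{gather*}
Z_\eps(t):=\sqrt2\int_0^te^{-\eps A-(t-s)A(1+A)}D^*dW(s),\\
Z_\eps^{(1)}:=Z_\eps,\qquad Z_\eps^{(2)}:=Z_\eps^2-c_\eps,\qquad
Z_\eps^{(3)}:=Z_\eps^3-3c_\eps Z_\eps .
\end{gather*}
The substitution $\phi_\eps=Z_\eps+v$ turns \eqref{Pe} into
\begin{equation}
\partial_tv+A\mu[v]=0,\quad v(0)=\phi_0,\qquad
\mu[v]:=Av+v^3+\sum_{k=0}^2Y_kv^k,\label{D}
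\end{equation}
with the coefficients
\begin{equation}
Y_2=3Z^{(1)}_\eps,\qquad Y_1=3Z^{(2)}_\eps+\lambda,\qquad
Y_0=Z^{(3)}_\eps+(\lambda-1)Z^{(1)}_\eps-h .\label{Y}
\end{equation}
We first solve \eqref{D} for arbitrary coefficients in $\cY$. The meaning of
$\mu[v]$ is
\[
\langle\mu[v],z\rangle:=a(v,z)+\int v^3z+\sum_{k=0}^2\langle Y_k,v^kz\rangle,
\qquad v\in V_\loc,\ z\in V_c .
\]

\subsection{Definition of the solution and main theorems}

We assume that
\begin{enumerate}
\item[(A1)] $Y_0,Y_1,Y_2\in\cY$;
\item[(A2)] $\phi_0=(1+A)\psi$, where $\psi\in V_\loc$ and
$K_0:=\sup_{R\ge1}R^{-\alpha}d_R(\psi)<\infty$.
\end{enumerate}
We write $y(t):=1+\sum_k[Y_k(t)]$, so that $y\in L^{1/\kappa}(0,T)$.

\paragraph{Definition 2.1.}
{\it A pair $(v,M)\in L^2(0,T;V_\loc)\times L^\infty(0,T;V_\loc)$ is a weak
solution of \eqref{D} if
\begin{equation}
K:=\sup_{R\ge1}R^{-\alpha}\Bigl\{\operatorname*{ess\,sup}_{t\in(0,T)}
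|DM(t)|_{2,R}^2+\int_0^Td_R(v)\,dt\Bigr\}<\infty\label{K}
\end{equation}
and, for a.a.\ $t\in(0,T)$ and all $z\in V_c$,}
\begin{equation}
\int v(t)z+a\bigl(M(t),z\bigr)=\langle\phi_0,z\rangle,\qquad
\int M(t)z=\int_0^t\langle\mu[v(s)],z\rangle\,ds .\label{weak}
\end{equation}

\paragraph{Remark 1.}
In the plane, (A2) holds for some $\alpha<4$ whenever the $H^{-1}$ norm of
$\phi_0$ on the unit ball centered at $x$ is $O(|x|^\sigma)$ with $\sigma<1/2$.
This follows from the exponential decay of the kernel of $(1-\Delta)^{-1}$. It
covers bounded functions and samples of the massive free field.

\paragraph{Remark 2.}
The bound on $M$ is the local form of the condition $v\in L^\infty(0,T;V_0^*)$ in
\cite{CF15}. Taking $z=\Phi_{R,R}$ in \eqref{weak} gives
$\langle v(t)-\phi_0,\Phi_{R,R}\rangle=O(R^{\alpha/2})=o(R^2)$. Hence the mean
density at infinity is conserved, which replaces the conservation of the total
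mass.

\vspace{3mm}
Our first theorem shows that the dynamics is almost local.

\paragraph{Theorem 2.1.}
{\it For $i=1,2$ let $(v_i,M_i)$ be a weak solution of \eqref{D} with data
$\psi^{(i)},Y^{(i)}_k$ satisfying {\rm(A1)--(A2)}. Let $R\ge2$ be an integer.
Assume that $\psi^{(1)}=\psi^{(2)}$ in $Q_R$, and that
$Y^{(1)}_k(t,q)=Y^{(2)}_k(t,q)$ for all $k$, all cells $q\subset Q_R$ and a.a.\
$t$. Then
\begin{equation}
\operatorname*{ess\,sup}_{t\in(0,T)}|D(M_1-M_2)(t)|_{2,R/2}^2
+\int_0^T\|v_1-v_2\|_{R/2}^2\,dt\le C\exp(-R^\gamma/4),\label{local}
\end{equation}
where $C$ depends only on $\alpha$, $T$ and on upper bounds for
$\|Y^{(1)}_k\|_\cY$ and for the two constants \eqref{K}. In particular, \eqref{D}
has at most one weak solution.}

\paragraph{Theorem 2.2.}
{\it Under {\rm(A1)--(A2)}, problem \eqref{D} has a weak solution, and $K$ is
bounded in terms of $\alpha$, $T$, $K_0$ and upper bounds for $\|Y_k\|_\cY$.
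Moreover, if $Y^j_k\to Y_k$ in $\cY$ and $\psi_j\to\psi$ in $V_\loc$ with $K_0$
bounded, then the corresponding solutions satisfy $v_j\to v$ in
$L^2(0,T;L^2(Q_R))$ for every $R$.}

\vspace{3mm}
We can now state the result for (P).

\paragraph{Theorem 2.3.}
{\it Assume {\rm(A2)}. As $\eps\to0$, the fields $Z^{(k)}_\eps$, $k=1,2,3$,
converge in $L^{4/\kappa}(\mathbb P;\cY)$ to limits $Z^{(k)}$. Almost surely,
\eqref{D} with the coefficients \eqref{Y} built from the $Z^{(k)}$ has a unique
weak solution $v$ on every bounded time interval. The field $\phi:=Z^{(1)}+v$ is
adapted to $W$, and we call it the solution of {\rm(P)}. The solutions
$\phi_\eps=Z_\eps+v_\eps$ of \eqref{Pe} converge to it: $v_\eps\to v$ in
probability in $L^2(0,T;L^2(Q_R))$ for every $R$.}

\vspace{3mm}
Finally, let $\Omega=\R^2$ and $j\in\mathbb N$. Extend the restriction of $W$ to
$[-j,j)^2$ periodically, and define $Z^{(k),j}$ like $Z^{(k)}$, using this noise
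and the Laplacian of the torus $\R^2/(2j\mathbb Z)^2$. Let $\psi_j$ be
$2j$-periodic, with $\psi_j\to\psi$ in $V_\loc$ and $K_0$ bounded. For example,
take the periodic extension of $\Phi_{j/2,j/2}\psi$ for $j\ge2$.

\paragraph{Theorem 2.4.}
{\it The solution $Z^{(1),j}+v_j$ corresponding to these data is $2j$-periodic,
so it solves {\rm(P)} on the torus. As $j\to\infty$, we have
$Z^{(1),j}\to Z^{(1)}$ in $\cY$ and $v_j\to v$ in $L^2(0,T;L^2(Q_R))$, in
probability, for every $R$.}

\paragraph{Remark 3.}
The $Z^{(k)}$ have the stated properties for every $\alpha\in(2,4)$. Uniqueness
therefore holds in the union of the classes \eqref{K} over all $\alpha<4$.
Polynomials of higher degree and invariant measures are not treated here.

\subsection{Abstract formulation}

We collect two facts that allow us to use \eqref{weak} as a localized version of
$A^{-1}v'+\mu[v]=0$. Let $X_R$ be the space of all
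$z\in L^2(0,T;V)\cap L^4(0,T;L^4(m))$ supported in $Q_R$.

\paragraph{Lemma 2.1.}
{\it Let $R\ge1$, $v\in V_\loc$ and $\cN\ge R^2+d_R(v)$. For $k=0,1,2$ and
$z\in V$ supported in $Q_R$,
\begin{gather}
|v^kz|_1+|D(v^kz)|_1\le C\cN^{3/4}\|z\|,\label{prod}\\
|\langle Y,v^kz\rangle|\le C[Y]\,R^{1/2}\cN^{(1+\kappa)/2}\,
|z|_4^{1-2\kappa}\|z\|^{2\kappa}.\label{noise}
\end{gather}
Consequently, if $v$ depends on time and $d_R(v)\in L^1(0,T)$, then $\mu[v]$ is a
bounded functional on $X_R$. Moreover, $|\langle\mu[v(t)],z\rangle|\le b(t)\|z\|$
for $z$ as above, with $b\in L^{4/3}(0,T)$. Both bounds depend only on $R$, $T$,
$\|y\|_{L^{1/\kappa}}$ and $\int_0^Td_R(v)\,dt$.}

\paragraph{Proof.}
We have $|1+|v||_{4,R}\le C\cN^{1/4}$ and $|Dv|_{2,R}\le\cN^{1/2}$. H\"older's
inequality and \eqref{lad} give \eqref{prod}, as well as
$|v^kz|_1\le CR^{1/2}\cN^{1/2}|z|_4$. Inserting both in \eqref{pair} yields
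\eqref{noise}. The last assertions follow from H\"older's inequality in time,
since
\[
\kappa+\frac{1+\kappa}2+\frac{1-2\kappa}4+\kappa<1
\qquad\text{and}\qquad\kappa+\frac{1+\kappa}2<\frac34 .
\]
\hfill$\Box$

\paragraph{Lemma 2.2.}
{\it Let $\tau\in[0,1]$, $\Phi=\Phi_{r,L}$ and $R\ge r+L/2+1$. Let
$n\in L^\infty(0,T;V_\loc)$, $w\in L^2(0,T;V_\loc)$ with $d_R(w)\in L^1(0,T)$,
and let $\eta\in X_R^*$. Suppose that $(A+\tau)n=w$ and $n'=-\eta$ in the
interior of $Q_R$ relative to $\overline\Omega$. Then $g:=D\Phi\cdot Dn$ belongs
to $X_R$,
\begin{equation}
|g|_2\le\frac CL|Dn|_{2,r+L/2},\qquad
\|g\|\le\frac CL\bigl(|An|_{2,r+L/2+1}+|Dn|_{2,r+L/2+1}\bigr),\label{g}
\end{equation}
and, in the sense of distributions in time,}
\begin{equation}
\frac12\frac d{dt}\int\Phi\bigl(|Dn|^2+\tau n^2\bigr)
=-\langle\eta,\Phi w-g\rangle .\label{chain}
\end{equation}

\paragraph{Proof.}
The bounds \eqref{g} follow from Lemma~B. Since $\partial_2\Phi=0$ on $\Gamma$,
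the boundary component of $g$ is the trace of its bulk component. Hence
$g\in L^2(0,T;V)\cap L^\infty(0,T;H)$, and $g\in X_R$ by \eqref{lad}. Put
$z:=\Phi w-g$. Testing $(A+\tau)n=w$ by $\Phi\tilde z$ gives
\[
\int\Phi\bigl(Dn\cdot D\tilde z+\tau n\tilde z\bigr)=\int z\tilde z
\qquad\text{for }\tilde z\in V_\loc .
\]
Let the subscript $\delta$ denote mollification in time with an even kernel. We
mollify this identity and take $\tilde z=n_\delta'\in V_\loc$. This proves
\eqref{chain} for $n_\delta$, $\eta_\delta$ and $z_\delta$. For
$\chi\in C_c^\infty(0,T)$, the right-hand side tested by $\chi$ equals
$-\int_0^T\langle\eta,(\chi z_\delta)_\delta\rangle\,dt$. As
$(\chi z_\delta)_\delta\to\chi z$ in $X_R$, we can let $\delta\to0$.
\hfill$\Box$

\section{Continuous dependence}

\paragraph{Proof of Theorem 2.1.}
Put $L:=R^{\alpha/4}$. We may assume $L\ge6$ and $R\ge2L$, since bounded values
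of $R$ are covered by \eqref{K}. Let
\[
w:=v_1-v_2,\quad n:=M_2-M_1,\quad U:=|v_1|+|v_2|,\quad
\cN:=R^2+d_R(v_1)+d_R(v_2).
\]
In the interior of $Q_R$ we have $An=w$ and $n'=-\eta$, where
\[
\eta=Aw+(v_1^3-v_2^3)+Y_2(v_1+v_2)w+Y_1w .
\]
These relations persist if $n$, $w$ and $\eta$ are extended by zero to negative
times. We may therefore integrate \eqref{chain} from $0$ to a.a.\ $t$, with zero
initial value. For $r\le R$ define
\[
E_r:=|Dn|_{2,r}^2,\qquad
\cD_r:=\int_{Q_r}\bigl(|Dw|^2+(1+U^2)w^2\bigr).
\]
By \eqref{K} and \eqref{lad},
\begin{equation}
E_r\le CR^\alpha,\qquad\cD_r\le C\cN,\qquad\int_0^T\cN\,dt\le CR^\alpha .
\label{rough}
\end{equation}

We first consider a single layer. Fix $r\in[R/2,R-L]$ and put $\Phi:=\Phi_{r,L}$,
$E:=E_{r+L}$ and $S:=E+\cD_{r+L}$. With $\rho:=\Phi_{r+L/2+1,2}$ we have
\begin{equation}
|w|_{2,r+L/2+1}^2\le\int\rho w^2=a(n,\rho w)\le CE^{1/2}S^{1/2}.\label{int}
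\end{equation}
By \eqref{g} and \eqref{lad}, the functions $g:=D\Phi\cdot Dn$ and $z:=\Phi w-g$
satisfy
\begin{equation}
\|g\|+|g|_4\le\frac CLE^{1/4}S^{1/4},\qquad
|z|_2\le CE^{1/4}S^{1/4},\qquad\|z\|\le CS^{1/2}.\label{gz}
\end{equation}
We estimate the terms of $\langle\eta,z\rangle$. By \eqref{int} and \eqref{gz},
\begin{align*}
a(w,z)&=\int\Phi|Dw|^2+\int w\,Dw\cdot D\Phi-a(w,g)\\
&\ge\int\Phi\bigl(|Dw|^2+w^2\bigr)-CE^{1/4}S^{3/4}.
\end{align*}
Since $U^2/4\le v_1^2+v_1v_2+v_2^2\le U^2$, we also have
\begin{align*}
\int(v_1^3-v_2^3)z&\ge\frac14\int\Phi U^2w^2-|Uw|_{2,r+L}|U|_{4,R}|g|_4\\
&\ge\frac14\int\Phi U^2w^2-\frac CL\cN^{1/4}E^{1/4}S^{3/4}.
\end{align*}
Next, let $f$ be either $(v_1+v_2)wz$ or $wz$. Then
\[
|f|_1\le|(1+U)w|_{2,r+L}|z|_2\le CE^{1/4}S^{3/4},\qquad
|f|_1+|Df|_1\le C\cN^{1/2}S .
\]
For the second bound we used H\"older's inequality with exponents $2,4,4$ and
\eqref{lad}. As $E\le S$ and $(1-2\kappa)/4\ge1/8$, it follows from \eqref{pair}
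that
\[
|\langle Y_2,(v_1+v_2)wz\rangle|+|\langle Y_1,wz\rangle|
\le CyR^\kappa\cN^\kappa E^{1/8}S^{7/8}.
\]
We insert these bounds in \eqref{chain} and apply Young's inequality. For a.a.\
$t$ we obtain
\begin{equation}
E_r(t)+\int_0^t\cD_r\,ds\le\frac14\int_0^t\cD_{r+L}\,ds
+C\int_0^t\Lambda E_{r+L}\,ds,\label{layer}
\end{equation}
where $\Lambda:=L^{-4}\cN+(yR^\kappa\cN^\kappa)^8\ge1$. Since $L^4=R^\alpha$,
H\"older's inequality and \eqref{rough} give
\begin{equation}
\int_0^T\Lambda\,dt\le C+CR^{8\kappa(1+\alpha)}\le CR^{40\kappa}.\label{Lam}
\end{equation}

We now add up the layers. Let
\[
I:=\lfloor R/(2L)\rfloor=\lfloor R^\gamma/2\rfloor,\qquad r_i:=R/2+iL,\qquad
F:=\sum_{i=0}^{I-1}2^{-i}E_{r_i}.
\]
Multiply \eqref{layer} at $r=r_i$ by $2^{-i}$ and sum over $0\le i<I$. On the
right, the terms $\cD_{r_i}$ with $i<I$ are absorbed by the left-hand side. Thus
\[
F(t)+\int_0^t\cD_{R/2}\,ds\le C\,2^{-I}\int_0^T\bigl(\cD_{r_I}+\Lambda E_{r_I}\bigr)ds
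+C\int_0^t\Lambda F\,ds .
\]
By the Gronwall lemma, \eqref{rough} and \eqref{Lam}, the left-hand side is at
most
\[
C\,2^{-R^\gamma/2}R^\alpha\exp(CR^{40\kappa}).
\]
We have $40\kappa<\gamma$ by \eqref{par}, and $(\ln2)/2>1/4$. This proves
\eqref{local}. If the data coincide everywhere, letting $R\to\infty$ gives
$v_1=v_2$. Then $M_1=M_2$ by \eqref{weak}. \hfill$\Box$

\section{Existence}

\subsection{Approximation of the problem}

For $j\in\mathbb N$ choose step functions $Y^j_k$ converging to $Y_k$ in $\cY$,
and let $\mu^j$ be the corresponding operator in \eqref{D}. Put
$\psi_j:=\Phi_{j,j}\psi\in V$. Then $\psi_j\to\psi$ in $V_\loc$, and for $R\ge1$
\begin{equation}
\|\psi_j\|_R^2+|\psi_j|_{4,R}^4\le CR^\alpha\label{psi}
\end{equation}
uniformly in $j$. With $\tau:=1/j$, the operator $A+\tau:V\to V^*$ is invertible.
It plays the role of the duality mapping in \cite{CF15}. We consider
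\begin{equation}
(A+\tau)^{-1}v_j'+\mu^j[v_j]=0,\qquad v_j(0)=(1+\tau+A)\psi_j .\label{app}
\end{equation}

\paragraph{Proposition 4.1.}
{\it Problem \eqref{app} has a solution
\[
v_j\in C([0,T];V^*)\cap L^2(0,T;V)\cap L^4(0,T;L^4(m)).
\]}

\paragraph{Proof.}
We use the following result \cite[Thm.~3.6 and Prop.~3.12]{Bre73}. Let $\varphi$
be proper, convex and lower semicontinuous on a Hilbert space, let $b\in\R$, and
let the initial value lie in the closure of $D(\varphi)$. Then
$v'+\partial\varphi(v)\ni bv$ has a solution that is continuous on $[0,T]$ and
locally absolutely continuous on $(0,T]$, with $\varphi(v)\in L^1(0,T)$.

Equip $V^*$ with the norm $|z|_*^2:=\langle z,(A+\tau)^{-1}z\rangle$, and note
that $|z|_2^2\le\|z\|\,|z|_*$ for $z\in V$. On a time interval where the $Y_k^j$
do not depend on $t$, define
\[
\varphi(z):=\int\Bigl(\frac12|Dz|^2+\frac14z^4
+\sum_{k=0}^2\frac{Y_k^jz^{k+1}}{k+1}\Bigr)+\frac b2|z|_*^2
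\quad\text{for }z\in V,
\]
and $\varphi:=+\infty$ elsewhere in $V^*$. The $Y^j_k$ are bounded with compact
support, so $3r^2+2Y^j_2r+Y^j_1\ge-C_j$ for all $r\in\R$. For large $b$, the
functional $\varphi$ is therefore convex and of class $C^1$ on $V$, and
\[
\varphi(z)\ge\frac18\bigl(\|z\|^2+|z|_4^4\bigr)-C_j .
\]
Hence it is lower semicontinuous on $V^*$, with dense domain. Moreover,
$f\in\partial\varphi(z)$ means that $(A+\tau)^{-1}(f-bz)=\mu^j[z]$. It remains to
apply the quoted result on finitely many consecutive intervals. \hfill$\Box$

\vspace{3mm}
The function $N_j:=(A+\tau)^{-1}(v_j-\psi_j)$ belongs to $C([0,T];V)$, and
\begin{equation}
(A+\tau)N_j=v_j-\psi_j,\qquad N_j'=-\mu^j[v_j],\qquad N_j(0)=\psi_j .\label{N}
\end{equation}

\subsection{A priori estimates}

\paragraph{Lemma 4.1.}
{\it Let $e_R:=\int_{Q_R}(|DN_j|^2+\tau N_j^2)$. There is a constant $C$,
depending only on $\alpha$, $T$, $K_0$ and upper bounds for $\|Y^j_k\|_\cY$, such
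that}
\begin{equation}
\max_{[0,T]}e_R+\int_0^Td_R(v_j)\,dt\le CR^\alpha
\qquad\text{\it for all }R\ge1 .\label{apr}
\end{equation}

\paragraph{Proof.}
We drop the index $j$ and write $d_R:=d_R(v)$. Let $R\ge2$, $\Phi:=\Phi_{R,R}$
and
\[
\cS:=R^\alpha+R^{-4}e_{2R}^2,\qquad\cG:=\cS+d_{2R}.
\]
We apply Lemma~2.2 to \eqref{N}. The test function in \eqref{chain} is
$z=\Phi v-z_1$, where $z_1:=\Phi\psi+g$ and $g:=D\Phi\cdot DN$. By \eqref{N},
\eqref{psi} and \eqref{lad},
\[
|AN|_{2,2R}^2\le C\bigl(R\,\cG^{1/2}+e_{2R}\bigr).
\]
Since $R^{-2}e_{2R}\le\cS^{1/2}$, the bounds \eqref{g} give
$|g|_2^2\le C\cS^{1/2}$ and $\|g\|^2\le C\cG^{1/2}$. Using \eqref{lad} and
\eqref{psi} once more, we find
\[
\|z_1\|^2+|z_1|_4^4\le C\cS^{1/2}\cG^{1/2},\qquad
\|z\|^2+|z|_4^4\le C\cG .
\]
Consequently,
\begin{align*}
\Bigl|\int v\,Dv\cdot D\Phi\Bigr|+|a(v,z_1)|+\Bigl|\int v^3z_1\Bigr|
&\le C\bigl(\cG^{3/4}+\cS^{1/4}\cG^{3/4}+\cS^{1/8}\cG^{7/8}\bigr)\\
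&\le C\cS^{1/8}\cG^{7/8}.
\end{align*}
From \eqref{noise} on $Q_{2R}$ with $\cN=4\cG$, we get for every
$\theta\in(0,1)$
\[
\sum_k|\langle Y_k,v^kz\rangle|\le CyR^{1/2}\cG^{3/4+\kappa}
\le\theta\cG+C_\theta\,y^5R^\alpha .
\]
Here we used $4/(1-4\kappa)\le5$ and $2/(1-4\kappa)\le\alpha$, which follow from
\eqref{par}. Thus \eqref{chain} and Young's inequality yield
\begin{equation}
\frac12\frac d{dt}\int\Phi\bigl(|DN|^2+\tau N^2\bigr)+d_R
\le2\theta\,d_{2R}+C_\theta\bigl(y^5R^\alpha+R^{-4}e_{2R}^2\bigr).\label{diff}
\end{equation}

For $R_0\ge2$ put
\[
\Xi(t):=\sup_{R\ge R_0}R^{-\alpha}\Bigl(\max_{[0,t]}e_R+\int_0^td_R\,ds\Bigr).
\]
By Proposition~4.1, $\Xi$ is finite and continuous. Integrating \eqref{diff} and
using \eqref{psi} for the initial value, we obtain
\[
\Xi(t)\le C'\theta\,\Xi(t)+C_\theta\bigl(1+R_0^{\alpha-4}\,\Xi(t)^2\bigr),
\]
where $C'$ is an absolute constant. We fix $\theta$ so that $C'\theta\le1/2$.
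Then
\[
\Xi\le C_1\bigl(1+R_0^{\alpha-4}\,\Xi^2\bigr),\qquad\Xi(0)\le C_1,
\]
with $C_1$ independent of $R_0$ and $j$. Since $\alpha<4$, we can choose $R_0$
such that $4C_1^2R_0^{\alpha-4}<1$. Then $\Xi$ cannot take the value $2C_1$, so
$\Xi(T)<2C_1$. This is \eqref{apr} for $R\ge R_0$. For smaller $R$, use
$Q_R\subset Q_{R_0}$. \hfill$\Box$

\subsection{Passage to the limit as $j\to\infty$}

\paragraph{Proof of Theorem 2.2.}
By \eqref{apr} and Lemma~2.1, the sequence $N_j'$ is locally bounded in
$L^{4/3}(0,T;V^*)$. In particular, $\int N_j(t)\Phi_{1,1}$ is uniformly bounded.
The Poincar\'e inequality on each box and \eqref{apr} then show that $N_j$ is
bounded in $L^\infty(0,T;V_\loc)$. By \eqref{N} and Lemma~B, $D^2N_j$ is bounded
in $L^2(0,T;L^2(Q_R))$ for every $R$.

We apply the Aubin--Lions lemma \cite[Sect.~8, Cor.~4]{Sim87} to $\Phi N_j$,
where $\Phi$ is any of our cutoff functions. Along a diagonal subsequence,
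\begin{gather*}
N_j\to N\quad\text{strongly in }L^2(0,T;V_\loc)
\text{ and weakly star in }L^\infty(0,T;V_\loc),\\
v_j\to v\quad\text{weakly in }L^2(0,T;V_\loc)\cap L^4(0,T;L^4_\loc).
\end{gather*}
With $w_j:=v_j-\psi_j$, the first equation of \eqref{N} gives, as
$j,l\to\infty$,
\[
\int_0^T\!\!\int\Phi(w_j-w_l)^2\,dt
=\int_0^Ta\bigl(N_j-N_l,\Phi(w_j-w_l)\bigr)\,dt+o(1)\to0 .
\]
Hence $v_j\to v$ strongly in $L^2(0,T;L^2(Q_R))$ for every $R$. It follows that
$v_j^3\to v^3$ weakly in $L^{4/3}(0,T;L^{4/3}(Q_R))$.

To treat the rough terms, fix $z\in V$ supported in $Q_R$. The functions
$\cN_j:=R^2+d_R(v_j)+d_R(v)$ are bounded in $L^1(0,T)$. By \eqref{noise},
\[
\langle Y_k^j-Y_k,v_j^kz\rangle\to0\quad\text{in }L^1(0,T).
\]
Furthermore, $|(v_j^k-v^k)z|_1\le C|v_j-v|_{2,R}\,\cN_j^{1/4}$, which tends to
zero in $L^{4/3}(0,T)$. By \eqref{pair} and \eqref{prod},
\[
|\langle Y_k,(v_j^k-v^k)z\rangle|
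\le Cy\,|(v_j^k-v^k)z|_1^{1-2\kappa}\,\cN_j^{3\kappa/2}.
\]
This tends to zero in $L^1(0,T)$, because
$\kappa+\frac34(1-2\kappa)+\frac32\kappa<1$. We can thus pass to the limit in
\eqref{N}, integrated in time. The pair $(v,M)$ with $M:=\psi-N$ satisfies
\eqref{weak}. The bound on $K$ follows from \eqref{apr} by lower semicontinuity.

Finally, consider a convergent sequence of data as in the statement. By
Theorem~2.1, the corresponding solutions $(v_j,M_j)$ are those just constructed,
so their constants $K$ are uniformly bounded. The functions $N_j:=\psi_j-M_j$
satisfy \eqref{N} with $\tau=0$. The above argument shows that every subsequence
has a further subsequence converging to a weak solution for the limit data. By
uniqueness, the whole sequence converges. \hfill$\Box$

\subsection{The stochastic problem}

We use two standard facts \cite[Chaps.~3 and 5]{Jan97}. First, the Wick powers of
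centered jointly Gaussian variables satisfy
$\mathbb E[\xi^{\diamond k}\tilde\xi^{\diamond k}]
=k!\,(\mathbb E[\xi\tilde\xi])^k$. Second, on the sum of the Wiener chaoses of
order at most three, all $L^p(\mathbb P)$ norms with $2\le p<\infty$ are
equivalent, with constants depending only on $p$. We put
\[
\Sigma(Y):=\int_0^T\sum_q|\omega_qY(t,q)|^{4/\kappa}\,dt .
\]
By Lemma~A, $\Sigma(Y)<\infty$ implies $Y\in\cY$ and
$\|Y\|_\cY^{4/\kappa}\le C\,\Sigma(Y)$. In particular, $\lambda,h\in\cY$.

\paragraph{Lemma 4.2.}
{\it For $k=1,2,3$ and $0<\eps'\le\eps\le1$,
\[
\mathbb E\,\Sigma(Z^{(k)}_\eps)\le C,\qquad
\mathbb E\,\Sigma(Z^{(k)}_\eps-Z^{(k)}_{\eps'})\le C\eps^{1/24}.
\]
The same holds for the periodic fields of Theorem~2.4, uniformly in $j$.}

\paragraph{Proof.}
Let $p:=12/\kappa$ and $\delta:=1/(4p)$. By the It\^o isometry and $D^*D=A$, the
covariance $\mathbb E[Z_\eps(t,x)Z_{\eps'}(t,x')]$ is the kernel
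$G_{\eps+\eps'}(x,x')$ of $F_{\eps+\eps'}(A)$, where
\[
F_b(s):=\frac{e^{-bs}\bigl(1-e^{-2ts(1+s)}\bigr)}{1+s}.
\]
For $b,b'\in(0,2\eps]$ we have $|F_b|\le(1+s)^{-1}$ and
$|F_b-F_{b'}|\le2\eps^\delta(1+s)^{\delta-1}$. By Lemma~C, uniformly in $x$ and
$t$,
\[
|G_b(x,\cdot)|_p\le C,\qquad|(G_b-G_{b'})(x,\cdot)|_p\le C\eps^\delta .
\]
Since $m(q)\ge\ell_q^2$, H\"older's inequality gives, for $k\le3$,
\begin{equation}
\frac1{m(q)^2}\int_q\!\int_q|G_b|^k\le C\ell_q^{-6/p},\qquad
\frac1{m(q)^2}\int_q\!\int_q|G_b^k-G_{b'}^k|\le C\eps^\delta\ell_q^{-6/p}.
\label{cov}
\end{equation}
The function $\sigma_\eps:=c_\eps-\mathbb EZ_\eps^2$ is the diagonal of the
kernel associated with $e^{-2\eps s-2ts(1+s)}/(1+s)$. Again by Lemma~C,
\begin{equation}
|\sigma_\eps|\le C(1+t^{-\delta}),\qquad
|\sigma_\eps-\sigma_{\eps'}|\le C\eps^\delta(1+t^{-\delta}).\label{sig}
\end{equation}
Now $Z_\eps^{(2)}=Z_\eps^{\diamond2}-\sigma_\eps$ and
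$Z_\eps^{(3)}=Z_\eps^{\diamond3}-3\sigma_\eps Z_\eps$. The Wick formula,
\eqref{cov} and \eqref{sig} show that the cell averages satisfy
\begin{gather*}
\|Z^{(k)}_\eps(t,q)\|_{L^2(\mathbb P)}\le C(1+t^{-\delta})\ell_q^{-3/p},\\
\|(Z^{(k)}_\eps-Z^{(k)}_{\eps'})(t,q)\|_{L^2(\mathbb P)}
\le C\eps^{\delta/2}(1+t^{-\delta})\ell_q^{-3/p}.
\end{gather*}
The same bounds hold in $L^{4/\kappa}(\mathbb P)$. We raise them to the power
$4/\kappa$, multiply by $\omega_q^{4/\kappa}$, sum over $q$ and integrate in $t$.
The assertion follows, since
\[
\int_0^T(1+t^{-1/12})\,dt\;\sum_q\ell_q^3(1+|x_q|)^{-4}<\infty .
\]
Lemma~C holds uniformly on the tori, so the same proof applies there.
\hfill$\Box$

\paragraph{Proof of Theorem 2.3.}
By Lemma~4.2, the family $Z_\eps^{(k)}$ is Cauchy in
$L^{4/\kappa}(\mathbb P;\cY)$. The coefficients \eqref{Y} therefore converge in
probability in $\cY$, and their limits satisfy (A1) almost surely. Theorems~2.1
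and~2.2 give existence and uniqueness on $[0,T]$. As $T$ is arbitrary, uniqueness
allows us to patch the solutions together. By Theorem~2.2, the restriction of $v$
to $[0,t]$ is a continuous function of the restrictions of the $Y_k$ to $[0,t]$.
This gives both the adaptedness and the convergence of $v_\eps$. \hfill$\Box$

\paragraph{Proof of Theorem 2.4.}
A translate of $v_j$ by a period is a weak solution with the same data. Hence
$v_j$ is periodic by Theorem~2.1. In view of Theorem~2.2, it is enough to show
that $Z^{(k),j}\to Z^{(k)}$ in probability in $\cY$.

Fix $\eps>0$. The convolution kernel of $e^{-\eps A-sA(1+A)}$ is a Schwartz
function, uniformly in $s\in[0,T]$. Its periodization, restricted to $[-j,j)^2$,
approximates it together with its gradient in $L^2(\R^2)$. Thus
$Z^j_\eps(t,x)\to Z_\eps(t,x)$ in $L^2(\mathbb P)$, locally uniformly in $(t,x)$.
The periodic constants $c_\eps^j$ are Riemann sums converging to $c_\eps$. It
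follows that each cell average $Z^{(k),j}_\eps(t,q)$ converges to
$Z^{(k)}_\eps(t,q)$ in $L^{4/\kappa}(\mathbb P)$. By the bounds in the proof of
Lemma~4.2 and dominated convergence,
\[
\mathbb E\,\Sigma(Z_\eps^{(k),j}-Z_\eps^{(k)})\to0\quad\text{as }j\to\infty .
\]
The second estimate of Lemma~4.2 is uniform in $j$, so we conclude by letting
$\eps\to0$. \hfill$\Box$

\section{Appendix}

For a field $Y$, let $Y_{(i)}$ be the function equal to $Y(q)$ on each cell $q$
of side $2^{-i}$.

\paragraph{Lemma A.}
{\it Let $[Y]<\infty$, and let $f\in W^{1,1}(\Omega)\times W^{1,1}(\Gamma)$ be
supported in $Q_R$, $R\ge1$. Then $\langle Y,f\rangle:=\lim_i\int Y_{(i)}f$
exists and satisfies \eqref{pair}. If a time-dependent field satisfies
$\Sigma(Y)<\infty$, then $Y\in\cY$ and
$\|Y\|_\cY^{4/\kappa}\le C\,\Sigma(Y)$.}

\paragraph{Proof.}
We have
\[
\int Y_{(i+1)}f-\int Y_{(i)}f=\int Y_{(i+1)}\bigl(f_{(i+1)}-f_{(i)}\bigr).
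\]
On the cells meeting $Q_R$, $|Y_{(i)}|\le C2^{i\kappa}R^\kappa[Y]$. The
Poincar\'e inequality on each cell gives
\[
|f_{(i+1)}-f_{(i)}|_1\le C\min\{|f|_1,\,2^{-i}|Df|_1\}
\le C2^{-2i\kappa}|f|_1^{1-2\kappa}|Df|_1^{2\kappa}.
\]
Summing over $i\ge0$ and adding $\int Y_{(0)}f$ proves the first assertion.

The bound on $\|Y\|_\cY$ follows from H\"older's inequality in time. Next, note
that $\omega_q\le C\omega_{q'}$ whenever $q\subset q'$. Therefore
$[Y-1_{Q_i}Y_{(i)}]$ is at most $C\sup\omega_q|Y(q)|$, where the supremum is over
the cells with $\ell_q\le2^{-i}$ or $q\not\subset Q_i$. If $\Sigma(Y)<\infty$,
this tends to zero in $L^{4/\kappa}(0,T)$. Finally, $1_{Q_i}Y_{(i)}$ involves
finitely many functions of time, and each can be approximated by piecewise
constant functions in $L^{1/\kappa}(0,T)$. \hfill$\Box$

\paragraph{Lemma B.}
{\it Let $r\ge1$ and $n\in V_\loc$. Suppose that $An$ coincides with an element
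of $H$ in the relative interior of $Q_{r+1}$. Then
\[
|D^2n|_{2,r}\le C\bigl(|An|_{2,r+1}+|Dn|_{2,r+1}\bigr),
\]
with $C$ independent of $r$.}

\paragraph{Proof.}
Let $\rho:=\Phi_{r,1}$. We test the equation by
$-\partial_1(\rho^2\partial_1n)$. This is justified by difference quotients,
since translations in $x_1$ preserve $V$. We obtain
\[
|\rho D\partial_1n|_2^2
=-2\int\rho\,\partial_1n\,D\partial_1n\cdot D\rho
-\int An\,\bigl(\rho^2\partial_1^2n+2\rho\,\partial_1\rho\,\partial_1n\bigr).
\]
Young's inequality gives the required bound for $D\partial_1n$, in $\Omega$ and
on $\Gamma$. The remaining derivative is $\partial_2^2n=-An-\partial_1^2n$ in
$\Omega$. \hfill$\Box$

\paragraph{Lemma C.}
{\it Let $2\le p<\infty$ and $\delta=1/(4p)$. Let $F$ be a Borel function with
$|F(s)|\le(1+s)^{\delta-1}$ for $s\ge0$. Then $F(A)$ has a kernel $G$ with
$\sup_x|G(x,\cdot)|_p\le C_p$. If in addition
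$|F(s)|\le(1+s)^{\delta-1}e^{-ts^2}$ for some $t>0$, then
$|G(x,x)|\le C_p(1+t^{-\delta})$. The same holds on the tori
$\R^2/(2j\mathbb Z)^2$, uniformly in $j\ge1$.}

\paragraph{Proof.}
For $i\ge0$ let $\Pi_i$ be the spectral projection of $A$ onto
$\{s:4^i\le1+s<4^{i+1}\}$. For $z=\Pi_if$ we have $\|z\|\le C2^i|f|_2$. Lemma~B,
or the Fourier series on a torus, gives $|D^2z|_2\le C4^i|f|_2$. By interpolation
and the embedding $H^{1+\delta}\subset C^0$ on unit squares,
\[
\sup|z|\le C2^{i(1+\delta)}|f|_2 .
\]
Thus $(\Pi_if)(x)=(f,k_{i,x})_H$, where $k_{i,x}\in\Pi_iH$ and
$|k_{i,x}|_2\le C2^{i(1+\delta)}$. The kernel of $F(A)\Pi_i$ is
$G_i(x,x')=(F(A)k_{i,x},k_{i,x'})_H$, and
\[
|G_i(x,x')|\le C4^{2i\delta},\qquad|G_i(x,\cdot)|_2\le C4^{2i\delta-i/2}.
\]
Interpolating, we get $|G_i(x,\cdot)|_p\le C4^{2i\delta-i/p}=C4^{-i/(2p)}$, which
is summable in $i$. Under the additional assumption,
\[
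|G(x,x)|\le C\sum_{i\ge0}4^{2i\delta}e^{-t(4^i-1)^2}\le C(1+t^{-\delta}).
\]
\hfill$\Box$

\end{document}
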